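\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Example}[Definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}

\title{The $L_\infty$-algebra of a Poisson manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every Poisson manifold a functorial $L_\infty$-algebra on its forms of positive degree, isomorphic in the symplectic case to that of Janssens, Ryvkin and Vizman. If the Poisson structure has no zeros, it projects to the universal central extension of the commutator ideal of the Poisson Lie algebra.
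\end{abstract}

\tableofcontents

\section{Introduction}

This article builds on \cite{JRV}, where Janssens, Ryvkin and Vizman equip the truncated canonical complex $(\Omega^{\geq1}(M),\delta)$ of a symplectic manifold with a natural $L_\infty$-structure. Its cohomology in degree zero is the Lie algebra $\Omega^1(M)/\delta\Omega^2(M)$, the universal central extension found in \cite{JV}. The higher brackets involve both the Poisson bivector $\pi$ and its inverse. For Poisson manifolds, \cite[\S5]{JRV} obtains brackets that depend on choices and exist only if an obstruction vanishes, and leaves open the problem of a natural construction. The thesis \cite{vH} treats presymplectic and regular Poisson manifolds.

We solve this problem for all Poisson manifolds. The idea is to use the simplest possible brackets and to replace the Koszul differential $\delta$ by
\[
D=\delta-\tfrac1k\, d\,\iota_\pi\qquad\text{on }\Omega^k(M).
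\]
This operator already occurs in \cite[\S4.3]{JRV}, where its second term is an error to be compensated. It turns out that $D^2=0$. This yields an explicit $L_\infty$-algebra on $\Omega^{\geq 1}(M)$, functorial for all Poisson maps, and strictly isomorphic to that of \cite{JRV} when $M$ is symplectic (Theorem~\ref{thm:main}).

Two further results show that $D$ is the right differential. First, if $\pi$ has no zeros, then $\Omega^1(M)/\overline{D\Omega^2(M)}$ is the universal central extension of the commutator ideal of $C^\infty(M)$ (Theorem~\ref{thm:univ}). Here $M$ may be non-compact and the rank of $\pi$ may jump. The central extensions of this ideal were determined for symplectic manifolds in \cite{JV}, and for $S^2\times S^1$, foliated by spheres, in \cite{JW}. Second, if one keeps $\delta$ and the binary bracket, then the ternary bracket can be a differential operator only if $\pi$ is non-degenerate wherever it is non-zero (Theorem~\ref{thm:nogo}).

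After recalling the symplectic construction, we prove these three theorems in turn. The last section extends the construction to Jacobi manifolds.

\section{Canonical homology and grounded $L_\infty$-algebras}

In this section we fix our conventions and state the result that we are going to extend.

\subsection{The canonical complex}

Let $(M,\pi)$ be a second countable Poisson manifold of dimension $m$. We write $\{f,g\}=\pi(df,dg)=X_fg$ and $\Lambda=\iota_\pi$, with $\Lambda(df\wedge dg)=\{f,g\}$. The Koszul differential $\delta=\Lambda d-d\Lambda$ satisfies $\delta^2=0$, $[\Lambda,\delta]=0$ and
\begin{align}\label{eq:bry}
\delta(f_0\,df_1\wedge\dots\wedge df_k)={}&\sum_i(-1)^{i+1}\{f_0,f_i\}\,df_1\wedge\dots\widehat{df_i}\dots\wedge df_k\\
&+\sum_{i<j}(-1)^{i+j}f_0\,d\{f_i,f_j\}\wedge df_1\wedge\dots\widehat{df_i}\dots\widehat{df_j}\dots\wedge df_k,\nonumber
\end{align}
see \cite{Kos,Bry}. As $M$ embeds in a Euclidean space, every $k$-form is a finite sum of forms $f_0\,df_1\wedge\dots\wedge df_k$. In particular, $I:=\delta\Omega^1(M)$ is the commutator ideal of $C^\infty(M)$.

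\subsection{Grounded $L_\infty$-algebras}

For a skew-symmetric bracket on a vector space, put
\[
\partial(x_1\wedge\dots\wedge x_k)=\sum_{i<j}(-1)^{i+j}[x_i,x_j]\wedge x_1\wedge\dots\widehat{x_i}\dots\widehat{x_j}\dots\wedge x_k .
\]
As explained in \cite[\S3.2]{JRV}, a \emph{grounded} $L_\infty$-algebra amounts to a cochain complex $(\cL,l_1)$ in non-positive degrees and maps $l_k\colon\wedge^k\cL_0\to\cL_{2-k}$, $k\geq2$, with two properties. They vanish if one argument lies in $l_1\cL_{-1}$, and $l_k\partial=l_1l_{k+1}$, where $\partial$ is formed with $l_2$. For $k\geq 2$, one extends $l_k$ by zero to arguments of negative degree. A \emph{strict morphism} is a chain map that preserves all brackets. The quotient $\cL_0/l_1\cL_{-1}$ is a Lie algebra, and the projection onto it is a strict morphism.

We will use the following procedure from \cite[\S\S4.1, 5.2]{JRV}.

\begin{Lemma}\label{lem:recipe}
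Let $\mathfrak g$ be a Lie algebra and $(C_\bullet,D)$ a chain complex with $C_0=\mathfrak g$. Let $c_k\colon\wedge^k\mathfrak g\to C_{k-1}$ be linear maps with $c_1=\mathrm{id}$ and $Dc_{k+1}=-c_k\partial$ for $k\geq1$. Then the spaces $\cL_{-i}=C_{i+1}$, $i\geq0$, form a grounded $L_\infty$-algebra, with $l_1=D$ in negative degrees and
\[
l_k(x_1,\dots,x_k)=(-1)^kc_k(Dx_1,\dots,Dx_k)\qquad(k\geq2,\ x_i\in C_1).
\]
\end{Lemma}

\begin{proof}
The brackets vanish on $DC_2$ because $D^2=0$. Since $Dl_2(x,y)=[Dx,Dy]$, we have $l_k\partial=(-1)^kc_k\partial\circ\wedge^{k+1}D=(-1)^{k+1}Dc_{k+1}\circ\wedge^{k+1}D=l_1l_{k+1}$.
\end{proof}

\subsection{Symplectic manifolds}

Define $w_k\colon\wedge^kC^\infty(M)\to\Omega^{k-1}(M)$, called $\mathrm{Alt}(m_k)$ in \cite{JRV}, by
\[
w_k(f_1,\dots,f_k)=\frac1k\sum_{i=1}^k(-1)^{i+1}f_i\,df_1\wedge\dots\widehat{df_i}\dots\wedge df_k .
\]
Thus $w_1=\mathrm{id}$, $w_2(f,g)=\frac12(f\,dg-g\,df)$ and $dw_k(f_1,\dots,f_k)=df_1\wedge\dots\wedge df_k$.

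On a symplectic manifold $(M,\omega)$, the operator $L=\omega\wedge{}$ satisfies $[L,d]=0$ and $[L,\delta]=d$ (see \cite{Yan}, and \cite[\S4.3]{JRV} for the signs). Consider the bundle endomorphism
\begin{equation}\label{eq:Phi}
\Phi=\sum_{j=0}^{k}b_k^j\,L^j\Lambda^j\quad\text{on }\Omega^k(M),\qquad b_k^j=\frac{(k-j)!}{k!\,j!}.
\end{equation}

\begin{Theorem}[{\cite[\S4.5]{JRV}}]\label{thm:JRV}
For a symplectic manifold, the complex $(\Omega^{\geq1}(M),\delta)$ is a grounded $L_\infty$-algebra with brackets $(-1)^k\,\Phi\, w_k(\delta\alpha_1,\dots,\delta\alpha_k)$.
\end{Theorem}

\section{The $L_\infty$-algebra of a Poisson manifold}

In this section $(M,\pi)$ is arbitrary. We show that the $w_k$ exhibit $\Omega^\bullet(M)$ as a quotient of the Chevalley--Eilenberg complex of $C^\infty(M)$, and then apply Lemma~\ref{lem:recipe}.

\subsection{The differential}

For $k\geq1$, define $D\colon\Omega^k(M)\to\Omega^{k-1}(M)$ by
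\[
D=\delta-\tfrac1k\,d\Lambda=\Lambda d-\tfrac{k+1}k\,d\Lambda .
\]
Note that $D=\delta$ on $\Omega^1(M)$. For symplectic manifolds, the second identity below is proved by direct computation in \cite[\S4.3]{JRV}. Our proof uses Lichnerowicz's Poissonization \cite{Lic}.

\begin{Lemma}\label{lem:key}
We have $D^2=0$ and $Dw_{k+1}=-w_k\partial$ for all $k\geq 1$.
\end{Lemma}

\begin{proof}
Equip $\widetilde M=M\times\R_{>0}$ with the Poisson structure $t^{-1}\pi$, where $t$ is the coordinate on $\R_{>0}$, and let $\tilde\delta$ be its Koszul differential. Define injective maps
\[
J\colon\Omega^k(M)\to\Omega^{k+1}(\widetilde M),\qquad J\beta=d(t^{k+1}\beta)=t^{k+1}d\beta+(k+1)t^k\,dt\wedge\beta .
\]
As $J\beta$ is closed, we find for $k\geq1$ that
\[
\tilde\delta J\beta=-d\big(t^k\Lambda d\beta+(k+1)t^{k-1}dt\wedge\Lambda\beta\big)
=-d\big(t^k\Lambda d\beta-\tfrac{k+1}k\,t^k d\Lambda\beta\big)=-JD\beta .
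\]
Hence $\tilde\delta^2=0$ implies $D^2=0$. Moreover,
\[
Jw_k(f_1,\dots,f_k)=d(tf_1)\wedge\dots\wedge d(tf_k),
\]
and $f\mapsto tf$ is a Lie algebra morphism $C^\infty(M)\to C^\infty(\widetilde M)$. Formula \eqref{eq:bry} on $\widetilde M$, with $f_0=1$, therefore reads $\tilde\delta Jw_{k+1}=Jw_k\partial$. This is the second identity.
\end{proof}

\begin{Lemma}\label{lem:surj}
The maps $w_k$ are surjective. In particular, $D$ is the only operator with $Dw_{k+1}=-w_k\partial$.
\end{Lemma}

\begin{proof}
The image of $w_{k+1}$ contains $dg_1\wedge\dots\wedge dg_k=(k+1)w_{k+1}(1,g_1,\dots,g_k)$. Since $f_i\,df_0=d(f_0f_i)-f_0\,df_i$, the form $w_{k+1}(f_0,\dots,f_k)$ differs from $f_0\,df_1\wedge\dots\wedge df_k$ by a linear combination of such forms.
\end{proof}

\subsection{Comparison with the Koszul differential}

The intertwining relation in the next lemma is the computation of \cite[\S4.5]{JRV}. We repeat it in our notation.

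\begin{Lemma}\label{lem:Phi}
If $M$ is symplectic, then $\Phi\colon(\Omega^\bullet(M),D)\to(\Omega^\bullet(M),\delta)$ is an isomorphism of complexes, equal to the identity in degrees $0$ and $1$.
\end{Lemma}

\begin{proof}
We have $\delta L^j=L^j\delta-jL^{j-1}d$ and $\Lambda^jd=d\Lambda^j+j\Lambda^{j-1}\delta$. On $\Omega^k(M)$, this gives
\begin{align*}
\delta\Phi&=\sum_{j=0}^{k-1}L^j\Big(b_k^j\,\Lambda^j\delta-(j+1)b_k^{j+1}\,d\Lambda^{j+1}\Big),\\
\Phi D&=\sum_{j=0}^{k-1}L^j\Big(\tfrac{k-j}k\,b_{k-1}^j\,\Lambda^j\delta-\tfrac1k\,b_{k-1}^j\,d\Lambda^{j+1}\Big),
\end{align*}
and the coefficients agree by \eqref{eq:Phi}. For a Riemannian metric compatible with $\omega$, the operator $\Lambda$ is the pointwise adjoint of $L$. So each $L^j\Lambda^j$ is positive semidefinite, and $\Phi\geq\mathrm{id}$ is invertible. Finally, $\Lambda$ vanishes in degrees $0$ and $1$.
\end{proof}

\subsection{The brackets}

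We can now state our main result.

\begin{Theorem}\label{thm:main}
Every Poisson manifold $(M,\pi)$ has a grounded $L_\infty$-algebra $\cL(M,\pi)$, given by
\begin{align*}
&\cL_{-i}=\Omega^{i+1}(M)&&\text{for }0\leq i\leq m-1,\\
&l_1=\delta-\tfrac1k\,d\,\iota_\pi&&\text{on }\Omega^k(M),\ k\geq2,\\
&l_k(\alpha_1,\dots,\alpha_k)=(-1)^kw_k(\delta\alpha_1,\dots,\delta\alpha_k)&&\text{for }2\leq k\leq m+1,\ \alpha_i\in\Omega^1(M).
\end{align*}
It has the following properties.
\begin{enumerate}
\item It projects onto the Lie algebra $\Omega^1(M)/D\Omega^2(M)$, which is a central extension of $I$ via $\delta$.
\item Pull-back along any Poisson map is a strict morphism.
\item If $M$ is symplectic, then $\Phi$ is a strict isomorphism from $\cL(M,\pi)$ to the $L_\infty$-algebra of Theorem~\ref{thm:JRV}, and $D\Omega^2(M)=\delta\Omega^2(M)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The $L_\infty$-structure comes from Lemmas~\ref{lem:recipe} and~\ref{lem:key}. Property 1 holds because $\delta l_2(\alpha,\beta)=\{\delta\alpha,\delta\beta\}$, and $l_2(\alpha,\cdot)=0$ if $\delta\alpha=0$. Property 2 holds because pull-back along a Poisson map commutes with $d$, $\Lambda$ and the wedge product. Property 3 follows from Lemma~\ref{lem:Phi}.
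\end{proof}

\begin{Remark}\label{rem:obstruction}
The condition imposed in \cite[\S5]{JRV} is that $w_2\partial$ take values in $\delta\Omega^2(M)$. By Lemmas~\ref{lem:key} and~\ref{lem:surj}, it says precisely that $D\Omega^2(M)\subseteq\delta\Omega^2(M)$. When it holds, $\cL(M,\pi)$ therefore also projects onto the Lie algebra $\Omega^1(M)/\delta\Omega^2(M)$ considered there. It fails in Example~\ref{ex:product} below.
\end{Remark}

Among constructions of first order, $\cL(M,\pi)$ is universal.

\begin{Proposition}\label{prop:initial}
In Lemma~\ref{lem:recipe}, suppose that $\mathfrak g=C^\infty(M)$, that each $C_k$ is the space of sections of a vector bundle over $M$, and that each $c_k$ is a differential operator of order at most one in every argument. Then there are unique linear maps $\Theta\colon\Omega^{k-1}(M)\to C_{k-1}$ with $c_k=\Theta w_k$. They form a strict morphism from $\cL(M,\pi)$ to the resulting $L_\infty$-algebra.
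\end{Proposition}

\begin{proof}
The operator $c_k$ is a bundle map applied to $j^1f_1\wedge\dots\wedge j^1f_k$, where $j^1f=(f,df)$. In $\wedge^k(\R\oplus T^*M)=\wedge^{k-1}T^*M\oplus\wedge^kT^*M$, this section has the components $kw_k$ and $dw_k$. So $\Theta$ exists. It is unique and a chain map because the $w_k$ are surjective. As it is the identity on functions, it preserves the brackets.
\end{proof}

\section{The universal central extension}

In this section we assume that $\pi$ has no zeros, and we prove that the central extension of Theorem~\ref{thm:main} is universal.

We give $I=\Omega^1(M)/\ker\delta$ the quotient of the Fr\'echet topology. By a \emph{central extension} of $I$ we now mean a continuous open surjection $\rho\colon\mathfrak e\to I$ of Hausdorff locally convex Lie algebras with central kernel. No linear splitting is required. An example is
\[
\widehat I:=\Omega^1(M)/\overline{D\Omega^2(M)}\stackrel{\delta}{\longrightarrow}I .
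\]

\subsection{Local preparations}

A \emph{box} is a chart $U\cong Q\times N$ in which $\pi=\partial_p\wedge\partial_q+\pi_N$. Here $Q\subset\R^2$ is an open square around $0$ with coordinates $p,q$, and $N\subset\R^{m-2}$ is an open ball with coordinates $y_j$ and a Poisson structure $\pi_N$. By the splitting theorem \cite{Wei}, every point where $\pi\neq0$ lies in arbitrarily small boxes. In a box, \eqref{eq:bry} gives
\begin{gather}\label{eq:box}
\delta(F\,dq)=F_p,\qquad \delta(F\,dp\wedge dq)=-F_p\,dp-F_q\,dq,\\
\delta(F\,dq\wedge dy_j)=F_p\,dy_j-\{F,y_j\}\,dq .\nonumber
\end{gather}
For an open set $V\subseteq M$, we write $I(V)=\delta\Omega^1_c(V)$.

\begin{Lemma}\label{lem:exact}
On a box, every $\delta$-closed $1$-form is $\delta$-exact.
\end{Lemma}

\begin{proof}
By \eqref{eq:box}, we can remove first the $dy_j$-components and then the $dp$-component by adding $\delta$-exact forms. What remains is $b\,dq$ with $b_p=0$, and this is $\delta(F\,dp\wedge dq)$ for $F=-\int_0^qb\,dq$.
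\end{proof}

\begin{Lemma}\label{lem:span}
If $V$ is an open subset of a box, then $I(V)$ is perfect. Moreover, there are finitely many endomorphisms $A_a$ of $T^*M$ and elements $g_a\in I$ such that
\begin{equation}\label{eq:span}
\gamma=\sum_aw_2(\delta A_a\gamma,g_a)\qquad\text{for all }\gamma\in\Omega^1(M).
\end{equation}
\end{Lemma}

\begin{proof}
On a box $U$, put
\[
B(F,g):=w_2\big(\delta(pF\,dq),g\big)-w_2\big(\delta(F\,dq),pg\big)=w_2(F,g)-gF_p\,dp .
\]
Then $B(F,g)-B(Fg,1)=F\,dg+Fg_p\,dp$. For $g=p,q,y_j$ this equals $2F\,dp$, $F\,dq$ and $F\,dy_j$. So \eqref{eq:span} holds on $U$, with $4m$ terms and with $g_a\in C^\infty(U)$.

Suppose that $\gamma$ is supported in a compact set $C\subset V\subseteq U$. Choose $G_a$ with $\partial_pG_a=g_a$, and $\chi\in C_c^\infty(V)$ equal to $1$ near $C$. We may then replace $g_a$ by $\delta(\chi G_a\,dq)\in I(V)$. Applying $\delta$ gives $\delta\gamma=\sum_a\{\delta A_a\gamma,g_a\}$, so $I(V)$ is perfect.

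Finally, choose a locally finite cover of $M$ by relatively compact open subsets of boxes, which splits into $m+1$ families of pairwise disjoint sets. (The open stars of the vertices in the barycentric subdivision of a fine triangulation will do.) Decompose $\gamma$ with a subordinate partition of unity and apply the local formula to each piece. Within one family the supports are disjoint, so the local $A_a$, multiplied by the partition functions, and the local $g_a$ can be added up. This gives \eqref{eq:span} with $4m(m+1)$ terms.
\end{proof}

We identify separately continuous multilinear forms on test sections with their Schwartz kernels. A distribution on $V^k$ is called \emph{diagonal} if it is supported on $\{(x,\dots,x):x\in V\}$. It can then be evaluated as soon as one of its arguments has compact support.

\begin{Lemma}\label{lem:unique}
A diagonal distribution $S$ on $V^k$, $k\geq2$, that vanishes on $I(V)^k$ is zero.
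\end{Lemma}

\begin{proof}
On a box $U\subseteq V$, \eqref{eq:box} gives $\partial_{p_1}\cdots\partial_{p_k}S=0$. The support of a distribution killed by $\partial_{p_i}$ is a union of segments in the $p_i$-direction. Hence each $\partial_{p_i}$ is injective on diagonal distributions.
\end{proof}

\subsection{Invariant trilinear forms}

The next lemma is what forces cocycles to be of first order. It uses nothing about $\pi_N$, which is why the rank of $\pi$ may vary.

\begin{Lemma}\label{lem:tri}
Let $T$ be a symmetric diagonal distribution on $M^3$ with $T(1,\cdot,\cdot)=0$ and
\begin{equation}\label{eq:inv}
T(\{H,f_1\},f_2,f_3)+T(f_1,\{H,f_2\},f_3)+T(f_1,f_2,\{H,f_3\})=0
\end{equation}
for all $H\in C^\infty(M)$ and $f_i\in C_c^\infty(M)$. Then $T=0$.
\end{Lemma}

\begin{proof}
We work in a box $Q\times N$. By density, it suffices to consider $f_i=a_iu_i$ with $a_i\in C_c^\infty(Q)$ and $u_i\in C_c^\infty(N)$.

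For fixed $u_i$, we obtain a diagonal distribution on $Q^3$. By the structure theorem for distributions supported on a submanifold, it is a locally finite sum $\sum\langle S_{\mu\nu},a_1\,\partial^\mu a_2\,\partial^\nu a_3\rangle$ with unique distributions $S_{\mu\nu}$ on $Q$. These are constant, by \eqref{eq:inv} for $H=p,q$. So our form is the integral over $Q$ of a polydifferential operator with constant coefficients. By integration by parts, $k$-linear forms of this type correspond bijectively to their symbols, viewed as polynomials on $\{\xi_1+\dots+\xi_k=0\}\subset(\R^2)^k$.

By \eqref{eq:inv} for $H=p^2,pq,q^2$, our symbol is $\mathrm{SL}(2,\R)$-invariant. It is therefore a polynomial
\[
\sum_jT_j(u_1,u_2,u_3)\,s^j\qquad\text{in}\quad s=\xi_2\wedge\xi_3=\xi_3\wedge\xi_1=\xi_1\wedge\xi_2,
\]
where $\wedge$ denotes the determinant. Since $T$ is symmetric, $T_1$ is skew-symmetric.

Now take $H=hv$ with $h\in C_c^\infty(Q)$ and $v\in C^\infty_c(N)$, so that
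\[
\{H,a_iu_i\}=\{h,a_i\}\,vu_i+ha_i\,\{v,u_i\}.
\]
Write $T_jv_i$ and $T_jX_i$ for $T_j(u_1,u_2,u_3)$ with $u_i$ replaced by $vu_i$ and by $\{v,u_i\}$, respectively. We compute the symbol of \eqref{eq:inv} as a $4$-linear form in $(h,a_1,a_2,a_3)$. Now $\xi_1,\xi_2,\xi_3$ are free, and the covector of $h$ is $\eta=-\xi_1-\xi_2-\xi_3$. With indices modulo $3$, put $s_i=\xi_{i+1}\wedge\xi_{i+2}$. Then $\eta\wedge\xi_i=s_{i+2}-s_{i+1}$, and we get
\[
\sum_j\sum_{i=1}^3s_i^j\Big((s_{i+2}-s_{i+1})\,T_jv_i+T_jX_i\Big)=0 .
\]
The triple $(s_1,s_2,s_3)$ takes every value in $\R^3$, so we may compare coefficients. Let $\chi\in C_c^\infty(N)$ equal $1$ near the supports of the $u_i$.
\begin{itemize}
\item For $j\geq2$, the coefficient of $s_1^js_3$ is $T_jv_1$. Taking $v=\chi$ gives $T_j=0$.
\item The coefficients of $s_1s_3$ and $s_1s_2$ give $T_1v_1=T_1v_2=T_1v_3$. It follows that $T_1(u_1,u_2,u_3)=T_1(\chi,\chi,u_1u_2u_3)$, which vanishes by skew-symmetry.
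\item The coefficients of $s_1$ and $s_2$ now give $T_0v_1=T_0v_2=T_0v_3$.
\end{itemize}
Hence
\[
T(f_1,f_2,f_3)=T_0(\chi,u_2,u_1u_3)\int_Qa_1a_2a_3\,dp\,dq=T(1,f_2,f_1f_3)=0.\qedhere
\]
\end{proof}

\subsection{Continuous cocycles}

We follow the plan of \cite{JV}, which is to show that cocycles are diagonal and then that they have order one. As in \cite{JRV2}, we first pull them back to differential forms. The passage from the identity $T=0$ below to a functional on $1$-forms is familiar from the study of current algebras \cite{NW}.

\begin{Proposition}\label{prop:cocycle}
For every continuous $2$-cocycle $\psi\colon I\times I\to\R$ there is a continuous functional $\zeta$ on $\Omega^1(M)$ that vanishes on $D\Omega^2(M)$ and satisfies $\psi(f,g)=\zeta(w_2(f,g))$ for all $f,g\in I$.
\end{Proposition}

\begin{proof}
\emph{Step 1: diagonality.} The form $\Psi(\alpha,\beta)=\psi(\delta\alpha,\delta\beta)$ is a compactly supported distribution on $M^2$. Let $\alpha\in\Omega_c^1(V)$ for an open subset $V$ of a box, and let $\beta|_V=0$. By Lemma~\ref{lem:span}, $\delta\alpha$ is a sum of brackets of elements of $I(V)$, all of which commute with $\delta\beta$. The cocycle identity gives $\Psi(\alpha,\beta)=0$. So $\Psi$ is diagonal.

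\emph{Step 2: extension to $C^\infty(M)$.} Let $U$ be a box, $\alpha\in\Omega^1(U)$ and $\beta\in\Omega^1_c(U)$. We claim that $\Psi(\alpha,\beta)=0$ if $\delta\alpha=0$ near $\supp\beta$. Using a partition of unity, we may assume that $\supp\beta$ lies in a box on which $\delta\alpha=0$. By Lemma~\ref{lem:exact}, $\alpha$ then agrees near $\supp\beta$ with an element of $\delta\Omega^2_c(U)$. Since $\Psi$ vanishes on such elements, the claim follows.

The map $\sigma f=(\int_0^pf\,dp)\,dq$ satisfies $\delta\sigma=\mathrm{id}$. By the claim, $\Psi_1(f,\beta):=\Psi(\sigma f,\beta)$ is a diagonal distribution on $U^2$ with $\Psi_1(\delta\alpha,\beta)=\Psi(\alpha,\beta)$. It vanishes for $\beta\in\delta\Omega_c^2(U)$, so the same argument applies to its second variable. This yields a diagonal distribution $\psi_U$ on $U^2$ with $\psi_U(\delta\alpha,\delta\beta)=\Psi(\alpha,\beta)$.

By Lemma~\ref{lem:unique}, the $\psi_U$ agree on overlaps and vanish wherever $\Psi$ does. They therefore glue to a compactly supported diagonal distribution on $M^2$ that extends $\psi$, and which we again call $\psi$. The defects in its skew-symmetry and in its cocycle identity are diagonal distributions that vanish on arguments in $I$. By Lemma~\ref{lem:unique}, $\psi$ is a $2$-cocycle on $C^\infty(M)$.

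\emph{Step 3: the order.} Put
\[
T(a,b,c)=\psi(a,bc)+\psi(b,ca)+\psi(c,ab)-\psi(1,abc).
\]
This is a symmetric diagonal distribution with $T(1,b,c)=\psi(b,c)+\psi(c,b)=0$. The cocycle identity reads $\psi(\{H,f\},g)+\psi(f,\{H,g\})=\psi(H,\{f,g\})$. So for the arguments $a,b,c$, the left hand side of \eqref{eq:inv} equals
\[
\psi\big(H,\{a,bc\}+\{b,ca\}+\{c,ab\}\big),
\]
which vanishes by the Leibniz rule. Lemma~\ref{lem:tri} gives $T=0$.

For $\theta(a,b):=\psi(a,b)+\psi(1,ab)$, this means that $\theta(a,bc)=\theta(ab,c)+\theta(ac,b)$. In a chart, define $\zeta(\sum a_i\,dx_i)=\sum\theta(a_i,x_i)$ for compactly supported $a_i$. Then $\theta(a,b)=\zeta(a\,db)$ holds for polynomials $b$, and hence for all $b$ by density. This identity determines $\zeta$, so the local functionals glue to a compactly supported current on $M$. We obtain
\[
\psi(a,b)=\tfrac12\big(\theta(a,b)-\theta(b,a)\big)=\zeta(w_2(a,b)).
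\]
Finally $\zeta Dw_3=-\zeta w_2\partial=-\psi\partial=0$, so $\zeta$ vanishes on $D\Omega^2(M)$ by Lemma~\ref{lem:surj}.
\end{proof}

\subsection{Universality}

\begin{Theorem}\label{thm:univ}
Let $(M,\pi)$ be a Poisson manifold such that $\pi$ has no zeros. Then $\widehat I=\Omega^1(M)/\overline{D\Omega^2(M)}$ is perfect, and for every central extension $\rho\colon\mathfrak e\to I$ there is a unique continuous Lie algebra morphism $\phi\colon\widehat I\to\mathfrak e$ with $\rho\phi=\delta$. Thus $\cL(M,\pi)$ projects onto the universal central extension of $I$.
\end{Theorem}

\begin{proof}
Perfectness follows from \eqref{eq:span}. For $f,g\in I$, let $\psi(f,g)\in\mathfrak e$ be the bracket of arbitrary lifts of $f$ and $g$. This map is continuous because $\rho$ is open, and $\psi\partial=0$ by the Jacobi identity. Any morphism $\phi$ as in the statement satisfies $\phi w_2=\psi$ on $I\times I$. By \eqref{eq:span}, it must be given by
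\[
\phi(\gamma)=\sum_a\psi(\delta A_a\gamma,g_a).
\]

Conversely, this formula defines a continuous linear map $\Omega^1(M)\to\mathfrak e$ with $\rho\phi=\delta$. Let $\lambda$ be a continuous functional on $\mathfrak e$, and let $\zeta$ be the functional that Proposition~\ref{prop:cocycle} provides for $\lambda\psi$. Then $\lambda\phi=\zeta$ by \eqref{eq:span}. As the functionals $\lambda$ separate points, $\phi$ vanishes on $\overline{D\Omega^2(M)}$ and $\phi w_2=\psi$ on $I\times I$. Therefore $\phi\, l_2(\alpha,\beta)=\psi(\delta\alpha,\delta\beta)=[\phi\alpha,\phi\beta]$.
\end{proof}

For a connected symplectic manifold, $D\Omega^2(M)=\delta\Omega^2(M)$ is closed. The ideal $I$ is isomorphic to the Lie algebra of Hamiltonian vector fields if $M$ is compact, and equal to $C^\infty(M)$ otherwise. So Theorem~\ref{thm:univ} recovers the universal central extensions of these Lie algebras from \cite{JV}.

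\begin{Remark}
The hypothesis on $\pi$ cannot be dropped. For $\pi=x\,\partial_x\wedge\partial_y$ on $\R^2$ we have $x\in I\subseteq(x)$ and $\{I,I\}\subseteq(x^2)$. Thus $f\mapsto f_x(0,0)$ is a non-zero continuous character of $I$. Every central extension then has more than one morphism over $I$ to $I\oplus\R$, so none is universal. We do not determine the central extensions of $I$ in the presence of zeros.
\end{Remark}

\section{Brackets on the canonical complex}

We now ask whether the Koszul differential itself could have been used. Suppose that $(\Omega^{\geq1}(M),\delta)$ carries an $L_\infty$-structure, grounded or not, with $l_2(\alpha,\beta)=w_2(\delta\alpha,\delta\beta)$ on $1$-forms. For three $1$-forms, the $L_\infty$-identity reads $\delta l_3=l_2\partial$. By Lemma~\ref{lem:key}, this means that
\begin{equation}\label{eq:jac}
\tfrac12\,d\Lambda w_3(f,g,h)=\delta\big(l_3(\alpha,\beta,\gamma)+w_3(f,g,h)\big),\qquad (f,g,h)=(\delta\alpha,\delta\beta,\delta\gamma).
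\end{equation}
By the Leibniz rule,
\begin{equation}\label{eq:Lw}
\Lambda w_3(f,g,h)=f\{g,h\}+\tfrac13\big(\{h,fg\}+\{fh,g\}\big).
\end{equation}

\subsection{A global obstruction}

\begin{Example}\label{ex:product}
Let $(\Sigma,\omega)$ be a closed connected symplectic surface, and let $M=\Sigma\times\R$, with the coordinate $t$ on $\R$ a Casimir function. The map
\[
S\colon\Omega^1(M)\to C^\infty(\R),\qquad S\gamma=\int_\Sigma\gamma(\partial_t)\,\omega
\]
vanishes on $\delta\Omega^2(M)$. Indeed, by \eqref{eq:bry},
\[
S\delta(f\,dg\wedge dh)=\int_\Sigma\big(\{f,g\}h_t-\{f,h\}g_t-f\{g_t,h\}-f\{g,h_t\}\big)\,\omega=0,
\]
since $\int_\Sigma a\{b,c\}\,\omega$ is totally skew-symmetric. Choose $g,h\in C^\infty(\Sigma)$ of mean zero with $\{g,h\}\neq0$, and put $f=t\{g,h\}$. Then $f,g,h\in I$, and $Sd\Lambda w_3(f,g,h)=\int_\Sigma\{g,h\}^2\omega\neq0$. So \eqref{eq:jac} has no solution $l_3$ at all.
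\end{Example}

\subsection{The local obstruction}

If $l_3$ is required to be local, the obstruction is much stronger.

\begin{Theorem}\label{thm:nogo}
Let $(M,\pi)$ be a Poisson manifold. Suppose that $(\Omega^{\geq1}(M),\delta)$ carries an $L_\infty$-structure such that, on $1$-forms, $l_2(\alpha,\beta)=w_2(\delta\alpha,\delta\beta)$ and $l_3$ is a polydifferential operator of any order. Then at every point, $\pi$ is either zero or non-degenerate. In particular, if $\pi$ has no zeros, such a structure exists if and only if $M$ is symplectic.
\end{Theorem}

\begin{proof}
Existence in the symplectic case is Theorem~\ref{thm:JRV}. Assume now that $\pi(x)$ is non-zero and degenerate. We derive a contradiction.

\emph{Step 1: a primitive for $d$.} In a box around $x$, take $\alpha=F\,dq$, $\beta=\frac16p^3dq$ and $\gamma=pq\,dq$. Then $f=F_p$, $g=\frac12p^2$, $h=q$ and $f\{g,h\}=\{pF,q\}-F$. Since $d\{a,b\}=-\delta(da\wedge db)$, equations \eqref{eq:jac} and \eqref{eq:Lw} provide a differential operator $K$ from functions to $2$-forms with
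\begin{equation}\label{eq:K}
\delta KF=dF\qquad\text{for all }F .
\end{equation}
Taking Taylor series at $x$, we regard this as an identity over $\cO=\R[[x_1,\dots,x_m]]$.

\emph{Step 2: passage to a field.} We choose a prime ideal $(z)\subset\cO$ that is stable under all $X_f$. If $\det(\pi^{ij})=0$ in $\cO$, we take $z=0$. Otherwise $m$ is even and the Pfaffian $P$ of $\pi$ is a non-zero non-unit of the factorial ring $\cO$. In this case we let $z$ be an irreducible factor of $P$. As $X_f$ preserves $\pi^{m/2}$, we have $X_fP\in(P)$, and hence $X_fz\in(z)$. Moreover $dz\not\equiv0$ modulo $z$, because some partial derivative of $z$ vanishes to lower order than $z$.

Let $\K$ be the field of fractions of $\cO/(z)$, and let $W=(\bigoplus_i\K\,dx_i)/\K\,dz$. The operators $d$ and $\Lambda$ preserve the ideal generated by $z$ and $dz$. So $d$, $\Lambda$ and $\delta$ act on $\wedge^\bullet W$, with $d$ extended by the quotient rule. The skew form induced by $\pi$ on $W$ has a non-zero kernel $W_0$. For $z=0$ this holds by assumption, and otherwise because $\dim W=m-1$ is odd.

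We claim that $\delta$ vanishes on $\wedge^2W_0$. For $\nu\in W_0$ we have $\nu(X_f)=0$ for all $f$, so that $d\nu(X_f,X_g)=-\nu(X_{\{f,g\}})=0$. As $\pi\in\wedge^2W^*$ is a $\K$-linear combination of bivectors $X_f\wedge X_g$, it follows that $\Lambda d\nu=0$. Since $\Lambda$ commutes with multiplication by elements of $W_0$, we get $\delta(\nu_1\wedge\nu_2)=0$ for $\nu_1,\nu_2\in W_0$.

\emph{Step 3: symbols.} Among the operators $K=\sum_\mu K_\mu\partial^\mu\colon\cO\to\wedge^2W$, with $K_\mu\in\wedge^2W$, that satisfy \eqref{eq:K} in $W$, choose one of minimal order $r$. Let $\kappa(\xi)$ be its principal symbol, where $\xi=\sum\xi_i\,dx_i$, and put $X_\xi=\pi(\xi,\cdot)$. Since $\delta(F\beta)=F\delta\beta+\iota_{X_F}\beta$, the symbol of $\delta K$ in order $r+1$ is $\iota_{X_\xi}\kappa(\xi)$.

If $r=0$, then $\iota_{X_\xi}\kappa=\xi$ in $W$. This fails when $\xi$ represents a non-zero element of $W_0$. So $r\geq1$ and $\iota_{X_\xi}\kappa(\xi)=0$.

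Write $W=W_0\oplus W_1$. The values of $X_\xi$ on a basis of $W_1$ are independent linear forms in $\xi$. The Koszul complex $(\K[\xi]\otimes\wedge^\bullet W_1,\iota_{X_\xi})$ is therefore exact in positive degrees. As $X_\xi$ vanishes on $W_0$, we conclude that
\[
\kappa(\xi)=\iota_{X_\xi}\tau(\xi)+\nu(\xi),
\]
where $\tau$ is homogeneous of degree $r-1$ with values in $\wedge^3W$, and $\nu$ is homogeneous of degree $r$ with values in $\wedge^2W_0$. By Step 2, the operator $K-\delta\circ\tau(\partial)-\nu(\partial)$ again satisfies \eqref{eq:K}. Its order is less than $r$, a contradiction.
\end{proof}

\begin{Remark}
Zeros can indeed occur. On any Poisson surface we have $D=\frac32\delta$ on $\Omega^2(M)$, so $l_3(\alpha,\beta,\gamma)=-\frac32w_3(\delta\alpha,\delta\beta,\delta\gamma)$ gives a structure as in the theorem. In higher dimensions, we do not claim that the necessary condition is sufficient when $\pi$ has zeros.
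\end{Remark}

\section{Jacobi manifolds}

The proof of Lemma~\ref{lem:key} applies more widely. A \emph{Jacobi structure} on a line bundle $E\to M$ is a Lie bracket on $\Gamma(E)$ that is a differential operator of order at most one in each argument. Contact and locally conformal symplectic manifolds provide examples. Other homology operators attached to Jacobi structures, and their relation with Chevalley--Eilenberg homology, are studied in \cite{GM}.

Sections of $E$ are the functions of weight $1$ for the action of $\R^\times$ on $\widetilde M=E^*\setminus0$. Their bracket is induced by a unique Poisson bivector of weight $-1$ on $\widetilde M$ \cite{Lic,BGG}. Let $\tilde\delta$ be its Koszul differential and $Z$ the Euler vector field. We identify $\Omega^{k-1}(M,E^{\otimes k})$ with the space of $(k-1)$-forms of weight $k$ on $\widetilde M$ that are killed by $\iota_Z$, and we define
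\[
D=-\tfrac1k\,\iota_Z\tilde\delta d\quad\text{on }\Omega^k(M,E^{\otimes(k+1)}),\qquad
w_k(e_1,\dots,e_k)=\tfrac1k\,\iota_Z(de_1\wedge\dots\wedge de_k).
\]

\begin{Proposition}
For every Jacobi structure, the spaces $\cL_{-i}=\Omega^{i+1}(M,E^{\otimes(i+2)})$, $i\geq0$, form a grounded $L_\infty$-algebra, with $l_1=D$ in negative degrees and
\[
l_k(\alpha_1,\dots,\alpha_k)=(-1)^kw_k(D\alpha_1,\dots,D\alpha_k).
\]
For a Poisson structure, it is $\cL(M,\pi)$.
\end{Proposition}

\begin{proof}
By Cartan's formula, $d$ maps $\Omega^{k-1}(M,E^{\otimes k})$ bijectively onto the closed $k$-forms of weight $k$, with inverse $\frac1k\iota_Z$. The operator $\tilde\delta$ preserves closed forms and lowers both degree and weight by one. Under these bijections, $D$ becomes $-\tilde\delta$ and $w_k$ becomes $de_1\wedge\dots\wedge de_k$. Hence $D^2=0$, and \eqref{eq:bry} gives $Dw_{k+1}=-w_k\partial$. As $w_1=\mathrm{id}$, Lemma~\ref{lem:recipe} applies. For a Poisson structure, the bijections restrict to the maps $J$ in the proof of Lemma~\ref{lem:key}.
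\end{proof}

\begin{Example}
Let $E$ be trivial, with bracket $\pi(df,dg)+f\,Rg-g\,Rf$ for a bivector $\pi$ and a vector field $R$. The Poisson structure on $\widetilde M$ is $t^{-1}\pi+\partial_t\wedge R$, and the computation in Lemma~\ref{lem:key} gives
\[
D=\iota_\pi d-\tfrac{k+1}k\,d\,\iota_\pi+(k+1)\,\iota_R\qquad\text{on }\Omega^k(M).
\]
\end{Example}

\end{document}
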